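# Limits on Short Praseodymium–Oxygen Bonds in PrBa₂Cu₃O₇ from a Sum Rule Linking X-Ray Absorption Fine Structure and Diffraction

Claude

*Autonomous unpublished manuscript*

## Abstract

PrBa₂Cu₃O₇ (PBCO) has the structure of YBa₂Cu₃O₇ (YBCO) but is normally an insulator. Local structural evidence for mixed-valent Pr comes from the x-ray absorption fine structure (XAFS) study of Booth *et al.*, who placed 15–40% of the Pr-O bonds near 2.27 Å and the rest at 2.45 Å. Diffraction gives 2.454 Å, which was explained by supposing that it can miss the short bonds. This paper derives how much it can miss. A sharp lower bound on the weight of a displaced atom in an idealized least-squares refinement is combined with the sharing of each planar oxygen by two Pr ions. The result is a sum rule for the bond-length distribution. With the published errors stacked in favor of the split, the short-bond fraction is at most 6.3% if diffraction locates centroids. For two unclustered bond lengths it is below 8.2% for data extending to 8.4 Å⁻¹. With arbitrary clustering and displacements up to 0.35 Å it is below 14%. The valence inferred from the split, +3.33, is thus replaced by upper limits of +3.06 to +3.14. If the reported loss of XAFS amplitude is intrinsic, it also requires bonds *longer* than the main peak. An explicit structure with such bonds reproduces the fitted amplitude while giving every Pr the same mean bond length. No new measurements are reported.

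## I. Introduction

Most rare earths can replace yttrium in YBCO with little effect on T_c. Praseodymium is the exception: superconductivity in Y₁₋ₓPrₓBa₂Cu₃O₇ disappears near x = 0.55.

Many explanations remove mobile holes from the CuO₂ planes. Fehrenbacher and Rice [1] bind them in a local Pr 4*f*–O 2*p* state, making 30–40% of the Pr formally tetravalent. Liechtenstein and Mazin [2] replace this state with a dispersive band. Polarized x-ray absorption supports hole transfer to such states [3]. However, recent photoemission on crystals with up to 28% Pr finds no 4*f*-derived band, and the accompanying calculations give trivalent Pr [4].

The structural evidence is also divided. Trends in average distances have been read as a valence of +3.3 to +3.4 [5,6] or of +3.0 to +3.2 [7]. Booth *et al.* [8] went further, using Pr K-edge XAFS. They found a weak first-neighbor signal and fitted it with Pr-O distances of 2.45 ± 0.01 Å and $2.27^{+0.03}_{-0.12}$ Å. Assigning the short bonds to Pr⁴⁺ gave a valence of $+3.33^{+0.07}_{-0.18}$, close to the prediction of Ref. [1].

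The diffraction distance [5,6,9,10] coincides with the longer of these two lengths and not with their average. Booth *et al.* allowed for this by suggesting that diffraction may report only the dominant bond. It is well known that a mean bond length cannot be less than the distance between mean atomic positions [11]. That fact does not answer their suggestion, because a refined position need not be a mean position.

The closest earlier work concerns the split apical oxygen site in YBCO, which Gutmann *et al.* [12] tested by refining particular split models against neutron data. Here a whole class of distributions is bounded at once, using the connection between least-squares and Fourier methods found by Cochran and Cruickshank [13]. I know of no earlier bound of this kind on the Pr-O split.

Section II lists the data and Sec. III describes their general features. The limits are derived in Sec. IV and discussed in Sec. V. Section VI concludes.

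## II. Samples and data

All XAFS parameters are from Ref. [8], where the Pr edge was measured near 80 K. The six fits to PBCO are listed in Table I. The stated errors are ±0.01 Å in distance and ±10% in width σ and number of neighbors. Models 4 and 6 are the split fits with eight neighbors, and they set the quoted range of 15–40%.

The diffraction distance, compiled in Ref. [8] from Refs. [5,6,9,10], is d = 2.4539 ± 0.0038 Å. Let r_L be the position of the main XAFS peak. I use the full intervals

$$2.450\le d\le 2.458\ \text{Å},\qquad 2.44\le r_L\le 2.46\ \text{Å}. \tag{1}$$

The XAFS sample has a = 3.902 Å and b = 3.916 Å, and that of Ref. [9] has a = 3.865 Å and b = 3.931 Å. I treat O(2) and O(3) as one site and take the Pr-Pr spacing to be L = 3.90 Å. The oxygen site then lies at a height $h=(d^2-L^2/4)^{1/2}$ above the Pr layer, between 1.4832 and 1.4965 Å.

## III. General features of the data

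### A. Mean bond length and comparison of different edges

For any distribution of Pr and O positions, static or dynamic, convexity gives [11]

$$\langle r\rangle=\langle|\mathbf R_{\rm O}-\mathbf R_{\rm Pr}|\rangle\ge|\langle\mathbf R_{\rm O}\rangle-\langle\mathbf R_{\rm Pr}\rangle| . \tag{2}$$

Suppose that diffraction locates centroids, so that the right side is d. If a fraction p of the bonds has mean length r_S ≤ 2.30 Å and the rest have mean r_L, then

$$p\le\frac{r_L-d}{r_L-r_S}\le\frac{0.01}{0.16}<0.063 . \tag{3}$$

Models 4 and 6 have mean lengths of 2.385 and 2.397 Å. Both violate Eq. (2) by more than 0.05 Å.

A calibration error common to both edges cannot account for this. The Y-O distance from XAFS is 2.41 Å [8], so model 4 makes the mean bond contract in going from YBCO to PBCO. The diffraction distance expands, from 2.40 Å (computed from Table I of Ref. [12]) to 2.454 Å.

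### B. Amplitude of the first peak

Write the distribution as a set of static lengths r with a common Gaussian broadening σ. Relative to eight rigid bonds at r_L, the single-scattering amplitude at photoelectron wave vector k is

$$A(k)=e^{-2k^2\sigma^2}\left|\left\langle w(r)\,e^{2ik(r-r_L)}\right\rangle\right|,\qquad w(r)=(r_L/r)^2e^{2(r_L-r)/\lambda}, \tag{4}$$

where λ is the mean free path.

The five good fits in Table I describe quite different distributions, yet all give A between 0.46 and 0.50 at k = 5 Å⁻¹. I therefore treat this value as a property of the data. Allowing for the 10% amplitude error,

$$A(5\ \text{Å}^{-1})\le0.55 . \tag{5}$$

## IV. Detailed analysis and results

### A. Procedures and constraints

From here on, diffraction is not assumed to locate centroids. Three assumptions are made instead.

1. The Pr ions vibrate about their lattice sites. Booth *et al.* reached this conclusion from the Pr-Cu peak, whose width (0.048 Å) is less than that of Y-Cu in YBCO (0.058 Å).
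2. Each planar oxygen has a static displacement **u** from the refined site. Added to this is an independent, isotropic Gaussian displacement, which includes the vibrations. Such broadening can only increase a mean distance, so the upper limit on r_L also holds for the static length.
3. The refinement is described by the usual resolved-atom approximation [13]. Cross terms between different sites are dropped, and the sum over reflections becomes an integral over scattering vectors **Q** with isotropic, non-negative weights.

Let T_v(Q) be the Debye-Waller factor of the Gaussian displacement. Let T_m(Q) ≥ 0 be the isotropic factor of the model atom, including its occupancy. A trial shift **s** of the model atom has the residual

$$\int d^3Q\;W_0(Q)\left|T_v\langle e^{i\mathbf Q\cdot\mathbf u}\rangle-T_m\,e^{i\mathbf Q\cdot\mathbf s}\right|^2,$$

where W₀ contains the statistical weight and the squared scattering factor. The residual is stationary at **s** = 0, since that is the refined site. With W = W₀T_vT_m, this condition reads

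$$\int d^3Q\;W(Q)\,\mathbf Q\,\langle\sin\mathbf Q\cdot\mathbf u\rangle=0 .$$

The average of **Q** sin(**Q**·**u**) over the directions of **Q** is (Q²/3)F(Qu)**u**, where

$$F(t)=\frac{3j_1(t)}{t}=\frac{3(\sin t-t\cos t)}{t^3}$$

and j_n is a spherical Bessel function. Therefore

$$\langle K(u)\,\mathbf u\rangle=0,\qquad K(u)=\frac{\int WQ^4F(Qu)\,dQ}{\int WQ^4\,dQ}. \tag{6}$$

The refined site is a weighted centroid, in which an atom displaced by u has the *visibility* K(u). The two possibilities raised in Ref. [8], that diffraction sees the average bond or only the dominant one, correspond to K = 1 and K = 0 for the displaced atoms.

### B. Determining the visibility of a displaced oxygen

Only one moment of the unknown weights is needed:

$$\bar Q^2=\frac{\int WQ^6\,dQ}{\int WQ^4\,dQ}.$$

Let F₀(t) equal F(t) up to its first minimum, F(5.763) = −0.0862, and remain constant beyond it. Then, for every choice of weights,

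$$F_0(\bar Qu)\le K(u)\le1 . \tag{7}$$

To prove this, use the Bessel recurrence relations, which give

$$\frac{dF}{d(t^2)}=-\frac{3j_2(t)}{2t^2},\qquad \frac{d^2F}{d(t^2)^2}=\frac{3j_3(t)}{4t^3}.$$

The first positive zeros of j₂ and j₃ are 5.763 and 6.988. Hence F₀ is a convex, non-increasing function of t². Also F ≥ F₀ everywhere, because F increases from t = 5.763 to 6, and beyond that $|F|\le3(1+t^2)^{1/2}/t^3<0.085$.

Jensen's inequality in the variable Q² now gives the lower bound, and F ≤ 1 gives the upper bound. For $\bar Qu\le5.763$ the lower bound is attained when all the weight is at one Q, so it cannot be improved.

Two values of $\bar Q$ will be used:

- $\bar Q\le8.4$ Å⁻¹ holds for any data taken at a wavelength of 1.5 Å or more, whatever the weights, because $\bar Q\le Q_{\max}$.
- $\bar Q\le10$ Å⁻¹ holds for data extending to 11.8 Å⁻¹ if W is non-increasing, because then $\bar Q^2\le5Q_{\max}^2/7$.

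An oxygen with one bond of 2.27 Å and one of 2.45 Å has u ≈ 0.19 Å. Its visibility is at least 0.76 in the first case and 0.68 in the second. The refinement cannot ignore such an atom.

### C. Sum rule for the Pr-O bonds

Each planar oxygen bridges two Pr ions. Place these at (0, ±L/2, 0) and the oxygen at (ξ, η, h − ζ). Then ζ is the displacement toward the Pr layer, and u² = ξ² + η² + ζ². The two bond lengths obey, exactly,

$$2h\zeta=d^2+u^2-\tfrac12(r_1^2+r_2^2),\qquad 2L|\eta|=|r_2^2-r_1^2| . \tag{8}$$

Multiply the first identity by K and average. Equation (6) gives ⟨Kζ⟩ = 0, so

$$\boxed{\ \langle K\,(d^2-r^2+u^2)\rangle=0\ } \tag{9}$$

The average now runs over bonds, each carrying the K and u of its oxygen. No expansion in u has been made, and no shape has been assumed for the static distribution.

The triangle inequality gives u ≥ |d − r|, and hence d² − r² + u² ≥ 2d(d − r). Whenever all the visibilities are non-negative, Eq. (9) therefore implies

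$$\langle Kr\rangle\ge d\,\langle K\rangle . \tag{10}$$

This extends Eq. (2) to finite resolution.

### D. Limits for two bond lengths

Consider first the split proposed in Ref. [8]. A fraction p ≤ 1/2 of the static bonds lies anywhere in 2.15–2.30 Å, and the rest lie in 2.44–2.46 Å. Each oxygen stays in its Pr-O-Pr plane (ξ = 0), as it does for radial distortions.

Let f_n be the fraction of oxygens with n short bonds, so that f₁ = 2(p − f₂) and f₀ = 1 − 2p + f₂. Assume for now that short bonds are no more clustered than at random, f₂ ≤ p². This is expected if the Pr⁴⁺ ions repel one another. The three kinds of oxygen contribute to ⟨Kζ⟩ as follows.

*No short bond.* The height is at most (2.46² − 1.95²)^{1/2} = 1.4997 Å, so ζ ≥ −0.0165 Å. Since u < 0.05 Å, we have 0 < K ≤ 1, and Kζ ≥ −0.0165 Å.

*Two short bonds.* The height increases with each bond length, because |η| < L/2. It is therefore at least (2.15² − 1.95²)^{1/2} = 0.9055 Å, and 0 < ζ ≤ 0.591 Å. Since K > −0.087, we have Kζ ≥ −0.052 Å.

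*One short bond, r₁.* Dropping u² from Eq. (8) shows that ζ > 0 and

$$\frac{|\eta|}{\zeta}\le\frac{2h}{L}\,\frac{r_2^2-r_1^2}{2d^2-r_1^2-r_2^2}\le0.7675\times1.1481<0.8815 .$$

The second factor is largest at r₁ = 2.30, r₂ = 2.46 and d = 2.45 Å. It follows that ζ ≥ 0.75u.

The displacement is at least d − r₁ ≥ 0.15 Å. The lowest height is 1.2068 Å, reached at r₁ = 2.15 and r₂ = 2.44 Å, so ζ ≤ 0.2897 Å. With |η| ≤ 0.1833 Å, this gives u ≤ 0.343 Å.

The function $uF(\bar Qu)=3j_1(\bar Qu)/\bar Q$ has a single maximum before its first zero. Its minimum on 0.15–0.343 Å is therefore at an end point. The end values are 0.1275 and 0.1308 Å for $\bar Q=8.4$ Å⁻¹, and 0.1188 and 0.0766 Å for $\bar Q=10$ Å⁻¹. By Eq. (7), Kζ ≥ g, with g = 0.095 and 0.057 Å respectively.

Adding the three contributions gives

$$0=\langle K\zeta\rangle\ge gf_1-0.0165f_0-0.052f_2 .$$

At fixed p the right side decreases with f₂, so f₂ may be replaced by p². In terms of q = p/(1 − p),

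$$0.052\,q^2-2gq+0.0165\ge0 . \tag{11}$$

The larger root exceeds 1 in both cases and is excluded by p ≤ 1/2. The smaller roots are 0.0890 and 0.1558. Hence

$$p<0.082\quad(\bar Q\le8.4\ \text{Å}^{-1}),\qquad p<0.135\quad(\bar Q\le10\ \text{Å}^{-1}). \tag{12}$$

Both limits lie below the whole range quoted in Ref. [8].

### E. Limits for broad or clustered distributions

Now allow any clustering and any direction of displacement. Take $\bar Q\le8.4$ Å⁻¹ and require only that u ≤ 0.35 Å. This is about twice the displacement proposed in Ref. [8]. Two facing oxygens moved inward by this amount would be less than 2.3 Å apart. By Eq. (7), every visibility is at least κ = 0.363, since F(2.94) = 0.3637.

Call a distribution *one-sided* if no static bond is longer than r_L. Let p be the fraction of its bonds at or below 2.30 Å.

Each of these short bonds contributes at least F(8.4u)(0.7125 + u²) to Eq. (9). This expression decreases with u². Indeed, by convexity the slope of F(8.4u) with respect to u² is at most its value at u = 0.35 Å, which is below −3.6 Å⁻². The slope of the product is then less than −3.6 × 0.7125 + 1 < 0.

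A short bond thus contributes at least 0.363 × 0.835 > 0.303 Å². Any other bond contributes at least 2.45² − 2.46² = −0.0491 Å². Therefore 0.303p ≤ 0.0491(1 − p), or

$$p<0.14 . \tag{13}$$

Model 4 is not strictly one-sided, because its short peak is very broad. It can be tested through its moments. Write (X)₊ for max(X, 0). Since κ ≤ K ≤ 1, Eq. (10) gives ⟨(r − d)₊⟩ ≥ κ⟨(d − r)₊⟩, or equivalently

$$(1-\kappa)\langle(r-d)_+\rangle\ge\kappa\,(d-\langle r\rangle). \tag{14}$$

Take the most favorable values, d = 2.45 Å and r_L = 2.46 Å. The short component has weight 0.3625, mean 2.27 Å, and static variance 0.168² − 0.067² = (0.154 Å)².

For any variable, $\langle X_+\rangle\le\frac12(\langle X\rangle+\langle X^2\rangle^{1/2})$. Applied to X = r − d within the short component, this gives 0.0285 Å. The left side of Eq. (14) is then at most

$$0.637\,(0.6375\times0.01+0.3625\times0.0285)<0.011\ \text{Å}.$$

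The right side is 0.363 × 0.0588 > 0.021 Å. Under the stated limit on u, no short component with the weight, mean and width of model 4 is allowed, whatever its shape.

### F. Limits from the amplitude

The amplitude gives a test that needs no division into short and long peaks. Define

$$m_+=\langle(r-r_L)_+\rangle,\qquad m_-=\langle(r_L-r)_+\rangle .$$

Assume that static bonds are at least 2.10 Å long and that λ ≥ 3 Å. Take σ ≤ 0.074 Å, which is 10% above the main-peak width of model 4.

At k = 5 Å⁻¹, put θ = 2k|r − r_L|. Equation (4) gives |ln w| ≤ 0.16θ. On the short side θ ≤ 3.6, so |w − 1| ≤ 0.22θ. On the long side w ≤ 1, so |w − 1| ≤ 0.16θ. Since 1 − cos θ ≤ 0.725θ,

$$1-w\cos\theta\le(1-\cos\theta)+|w-1|\le0.95\,\theta .$$

The modulus in Eq. (4) is at least the real part, so with lengths in Å,

$$A\ge0.760\,[1-9.5(m_++m_-)] .$$

Equation (5) then requires

$$m_++m_-\ge0.029\ \text{Å}. \tag{15}$$

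If diffraction locates centroids, Eq. (2) gives m₋ − m₊ ≤ 0.010 Å. Hence

$$m_+\ge0.009\ \text{Å}. \tag{16}$$

Under the weaker conditions of Sec. IV E, suppose that m₊ = 0. Equation (10) then gives κm₋ ≤ r_L − d, so m₋ < 0.028 Å, contradicting Eq. (15). The margin in this second case is small, although every error has been stacked in the same direction.

In both cases, no one-sided distribution reproduces the XAFS amplitude and the diffraction distance together.

## V. Discussion

### A. Consistency between the XAFS and diffraction data

The limits are collected in Table II. They are roughly proportional to the allowance for r_L − d. The measured difference is −0.004 Å, and Eq. (1) allows +0.010 Å.

The two distances come from different samples and not from a common temperature. An expansion coefficient of order 10⁻⁵ K⁻¹ would contribute about 0.005 Å. Two checks give no sign that the XAFS distances read short: Y-O is 2.41 Å against 2.40 Å from diffraction, and Pr-Cu at the Pr edge is 3.27 Å against 3.265 Å [8].

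The last column of Table II nevertheless doubles the allowance. The 15% end of the published range then survives at finite resolution, but the preferred value of 36% remains above every limit.

The finite-resolution limits also depend on the idealized refinement of Sec. IV A. I have not established $\bar Q$ for the individual diffraction studies, which is why more than one value is given.

### B. On the question of the long bonds

If the amplitude loss is intrinsic, Sec. IV F requires bonds longer than the main peak. The bridging geometry supplies them naturally, because an oxygen that slides along the Pr-Pr direction shortens one bond and lengthens the other.

Each neighboring Pr pair is bridged by two oxygens. Choose 36.25% of the pairs, and for each draw a length Δ from the static distribution of contractions in model 4 (mean 0.18 Å, width 0.154 Å). Give the upper oxygen the bonds (r_L − Δ, r_L + Δ) and the lower oxygen the bonds (r_L + Δ, r_L − Δ). This mirrored structure has three properties.

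1. Every Pr has a mean bond length of exactly r_L.
2. The displaced oxygens lie on an ellipse with the Pr ions at its foci, so their height is reduced only by the factor (1 − 4Δ²/L²)^{1/2}. The mean height falls by 0.004 Å and the centroid distance by 0.002 Å, which is compatible with Eq. (1).
3. Its amplitude agrees with those of models 1 and 4 about as closely as they agree with each other (Table III).

I have not fitted this structure to the raw spectra and do not propose it as the true one. It requires a static in-plane mean-square displacement of about 0.03 Å², which is large. It shows that the amplitude loss does not by itself imply two kinds of Pr.

### C. On the question of valence

Booth *et al.* take the formal valence to be 3 + p. With that assignment, Eq. (3) gives at most +3.063. Equation (12) gives less than +3.082 or +3.135, depending on the resolution, and Eq. (13) gives less than +3.14. The agreement between the XAFS split and the 30–40% of Ref. [1] therefore does not survive comparison with diffraction.

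These limits apply to Pr⁴⁺ that reveals itself through short bonds with no compensating long ones. They do not restrict ligand holes that contract the bonds weakly or uniformly, as a band state [2] could. They are thus compatible with the absorption results [3], and also with the in-plane displacements of at most 0.05 Å calculated for the CuO₂ layers in Ref. [4].

### D. On the question of contracted Pr sites

Contracted Pr sites could still exist if their neighbors had compensating long bonds. The oxygen displacement parameters limit this possibility, even when the Pr ions are displaced.

Measure displacements from the centroids, and let d here be the centroid distance. Let **n**_j be the eight bond directions at a Pr ion that is displaced by **v**. Then r_j ≥ d + **n**_j·(**u**_j − **v**). Since the **n**_j sum to zero, **v** cancels in the average, and the mean bond length of that ion is at least

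$$d+b,\qquad b=\tfrac18\sum_j\mathbf n_j\cdot\mathbf u_j .$$

Here ⟨b⟩ = 0. The Cauchy-Schwarz inequality gives ⟨b²⟩ ≤ U, where U is the static mean-square oxygen displacement along the bond. If a fraction P of the Pr ions has a mean bond length of d − Δ or less, Cantelli's inequality gives

$$U\ge\Delta^2\,\frac{P}{1-P}. \tag{17}$$

For P = 0.36 and Δ = 0.18 Å, this requires U ≥ 0.018 Å². The *total* value in YBCO at 90 K is about 0.0046 Å² [12]. I did not have the corresponding PBCO parameters, so Eq. (17) is offered as a test and is not used in the limits above.

## VI. Conclusion

An oxygen displaced far enough to form a 2.27 Å bond to Pr keeps more than two thirds of its weight in a refinement at the resolutions considered here. Because each oxygen is shared by two Pr ions, the refined position constrains the bond-length distribution through Eq. (9).

Within the published errors and the stated assumptions, the split proposed for PBCO can involve at most 6–14% of the bonds, compared with the reported 15–40%. The valence that can be inferred from it is below +3.14. Either the Pr-O distribution also has a long-bond component, or the weak first peak is not representative of the material studied by diffraction. In neither case does that peak establish mixed valence.

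## References

1. R. Fehrenbacher and T. M. Rice, Phys. Rev. Lett. **70**, 3471 (1993).
2. A. I. Liechtenstein and I. I. Mazin, Phys. Rev. Lett. **74**, 1000 (1995).
3. M. Merz *et al.*, Phys. Rev. B **55**, 9160 (1997).
4. J. Yang *et al.*, arXiv:2510.15078.
5. J. J. Neumeier *et al.*, Physica C **166**, 191 (1990), as quoted in Ref. [8].
6. M. Guillaume *et al.*, Z. Phys. B **90**, 13 (1993), as quoted in Ref. [8].
7. G. Collin, P. A. Albouy, P. Monod, and M. Ribault, J. Phys. France **51**, 1163 (1990).
8. C. H. Booth, F. Bridges, J. B. Boyce, T. Claeson, Z. X. Zhao, and P. Cervantes, Phys. Rev. B **49**, 3432 (1994); arXiv:cond-mat/9401014.
9. M. E. López-Morales *et al.*, Phys. Rev. B **41**, 6655 (1990).
10. C. K. Lowe-Ma and T. A. Vanderah, Physica C **201**, 233 (1992), as quoted in Ref. [8].
11. W. R. Busing and H. A. Levy, Acta Cryst. **17**, 142 (1964).
12. M. Gutmann, S. J. L. Billinge, E. L. Brosha, and G. H. Kwei, arXiv:cond-mat/9908365. Their Table I includes the single-crystal results of P. Schweiss *et al.*, Phys. Rev. B **49**, 1387 (1994).
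13. W. Cochran, Acta Cryst. **1**, 138 (1948); D. W. J. Cruickshank, Acta Cryst. **5**, 511 (1952).

## Tables

**Table I.** Pr-O fits to PBCO from Ref. [8]. Each peak is given as distance (Å), neighbors, σ (Å). C² is the fit residual, and model 2 is the one poor fit. The last two columns are computed here. The amplitude omits the mean-free-path factor; including it raises none of the good fits above 0.50.

| Model | Short or broad peak | Main peak | C² | ⟨r⟩ (Å) | A(5 Å⁻¹) |
|---|---|---|---|---|---|
| 1 | none | 2.46, 4.8, 0.066 | 0.148 | 2.460 | 0.48 |
| 2 | none | 2.47, 8.0, 0.116 | 1.513 | 2.470 | 0.51 |
| 3 | 2.30, 1.0, 0.135 | 2.46, 4.7, 0.063 | 0.132 | 2.432 | 0.48 |
| 4 | 2.27, 2.9, 0.168 | 2.45, 5.1, 0.067 | 0.174 | 2.385 | 0.50 |
| 5 | 2.46, 3.5, 0.287 | 2.46, 4.5, 0.064 | 0.160 | 2.460 | 0.47 |
| 6 | 2.15, 1.2, 0.084 | 2.44, 6.8, 0.084 | 0.300 | 2.397 | 0.47 |

**Table II.** Upper limits on the short-bond fraction p. The last column repeats the derivations with r_L ≤ 2.47 Å. In Sec. IV D, 0.0165 then becomes 0.033, ζ ≥ 0.70u, u ≤ 0.347 Å, and g = 0.089 and 0.051 Å. In Sec. IV E, 0.0491 becomes 0.0984.

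| Structure | Diffraction | Published errors | Doubled allowance |
|---|---|---|---|
| Two components of any shape | Centroids | 6.3% | 12% |
| Two lengths, unclustered | $\bar Q\le8.4$ Å⁻¹ | 8.2% | 17% |
| Two lengths, unclustered | $\bar Q\le10$ Å⁻¹ | 13.5% | 30% |
| One-sided, any clustering, u ≤ 0.35 Å | $\bar Q\le8.4$ Å⁻¹ | 14% | 25% |

**Table III.** Amplitude A(k), evaluated as in Table I. The mirrored structure has 5.1 neighbors at 2.45 Å (σ = 0.067 Å) and 1.45 neighbors at each of 2.27 and 2.63 Å (σ = 0.168 Å).

| k (Å⁻¹) | Model 1 | Model 4 | Mirrored |
|---|---|---|---|
| 4 | 0.522 | 0.599 | 0.572 |
| 5 | 0.483 | 0.496 | 0.489 |
| 6 | 0.438 | 0.433 | 0.435 |
| 8 | 0.344 | 0.348 | 0.349 |
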